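# Transferring Maeda's conjecture between Hecke operators, uniformly in the weight

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $S_k$ be the space of cusp forms of even weight $k$ for $\mathrm{SL}_2(\mathbb Z)$, and let $d_k=\dim S_k$. Let $T_{n,k}$ be the characteristic polynomial of $T_n$ on $S_k$. Call $T_{n,k}$ **full** if it is irreducible over $\mathbb Q$ with Galois group $\mathfrak S_{d_k}$. Maeda's conjecture says that $T_{n,k}$ is full for every $n\ge2$.

### Previous results

Suppose that $T_{n_0,k}$ is full for one index $n_0$.

* Conrey, Farmer and Wallace [CFW, Theorem 1] proved that $T_{p,k}$ is full for a set of primes $p$ of density $5/6$ that does not depend on $k$.
* Baba and Murty [BM] proved that, for each fixed $k$, only $O(x/(\log x)^{1+\delta})$ primes $p\le x$ are exceptional, for some $\delta>0$. See also [KSW]. Their exceptional set depends on $k$.
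* Ahlgren [A] proved that $T_{n,k}$ is full for $2\le n\le10^4$ and for primes $n\le4\cdot10^6$. The range $2\le n\le d_k$ is elementary, using an echelon basis of $S_k$.
* A preprint of Bengoechea [B] announces the conclusion for all primes. I know of no published version and have not verified it. It is not used here.

The paper [CFW] also asks whether mere irreducibility of some $T_{n_0,k}$ implies irreducibility of $T_{2,k}$. It obtains this when $14\nmid d_k$.

### New results

Let $\mathcal M$ be the set of weights $k$ with $d_k\ge2$ for which some $T_{n_0,k}$ is full. Such weights satisfy $k\ge24$ and $k\neq26$. Put

$$\mathcal G=\{n: T_{n,k}\text{ is full for every }k\in\mathcal M\},$$

$$\mathcal Z=\{p\text{ prime}: T_p=0\text{ on }S_k\text{ for some }k\in\mathcal M\}.$$

The theorem of [CFW] says that $\mathcal G$ contains $5/6$ of the primes. We show that it contains almost all primes and more than 99% of all integers.

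**Theorem 1.**

(a) *The set $\mathcal G$ has a natural density, equal to*
$$\prod_{p\in\mathcal Z}\frac p{p+1}>0.99 .$$

(b) *The number of primes $p\le x$ outside $\mathcal G$ is $O\big(x(\log\log x)^{3/2}(\log x)^{-5/4}\big)$.*

The next theorem has no exceptional indices.

**Theorem 2.** *Let $\varepsilon>0$, and let $k\in\mathcal M$ be sufficiently large in terms of $\varepsilon$. Then $T_{n,k}$ is full*

(a) *for every integer $n$ with $2\le n\le\exp\big((8^{-1/2}-\varepsilon)\sqrt k\big)$;*

(b) *for every prime $n\le\exp\big((\tfrac18-\varepsilon)k\big)$.*

*Explicitly, for any $k\in\mathcal M$ and $n\ge2$, the polynomial $T_{n,k}$ is full if $8n^4$ is at most the product of the primes $\ell\le\sqrt{2k}-3$.*

For example, $12000\in\mathcal M$ by [GM], and the product of the primes up to $151$ exceeds $10^{59}$. So $T_{n,12000}$ is full for all $2\le n\le10^{14}$.

The third theorem removes the Galois hypothesis and answers the question about $T_2$.

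**Theorem 3.** *Let $n=2^am$, where $\gcd(a,6)=1$, $m$ is odd, and $16\nmid\sigma_1(p^e)$ whenever $p^e\,\|\,m$. Then $T_n$ has a simple eigenvalue on every nonzero $S_k$. Consequently, if some $T_{n_0,k}$ is irreducible, then $T_{n,k}$ is irreducible and has the same splitting field.*

*In particular this holds for $n=2$, and for $n=2p$ with $p$ any odd prime not congruent to $-1$ modulo $16$.*

The proof of Theorem 2 also gives an unconditional result on Poincaré series.

**Corollary 4.** *For $k$ sufficiently large in terms of $\varepsilon$, the level one Poincaré series of weight $k$ and index $n$ is nonzero for all $1\le n\le\exp\big((2^{-1/2}-\varepsilon)\sqrt k\big)$.*

The previous ranges were $n\le k^{2-\varepsilon}$ (Rankin [R]) and $n\le(k-1)^2/16\pi^2$ (Kimmel [K]). Larger indices were treated on average in [CK].

If [B] is granted, it supersedes Theorems 1(b) and 2(b), but none of the other statements. It would also give $\mathcal Z=\emptyset$, so the density in Theorem 1(a) would be $1$. I do not prove that $\mathcal G$ contains every $n\ge2$. Already in weight $24$, that would require the Lehmer-type statement that $\Delta^2$ has no vanishing coefficient of index $n\ge2$.

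## 2. Preliminaries

Eigenforms are normalized, and $a_f(n)$ denotes the $n$th Fourier coefficient of $f$. We write $\sigma_w(n)=\sum_{b\mid n}b^w$ and $\vartheta(y)=\sum_{\ell\le y}\log\ell$. The letters $p$ and $\ell$ denote primes.

The first lemma is essentially [CFW, Proposition 2].

**Lemma 5.** *Suppose that $T_{n_0,k}$ is irreducible. Then all the $T_n$ lie in the field $K=\mathbb Q[T_{n_0}]$, and the following hold.*

(a) *If $T_n$ has a simple eigenvalue, then $T_{n,k}$ is irreducible and has the same splitting field as $T_{n_0,k}$.*

(b) *If $k\in\mathcal M$, then $T_{n,k}$ is full unless $T_n$ is a scalar on $S_k$.*

*Proof.* The rational cusp forms form a one-dimensional $K$-vector space, and $T_n$ is $K$-linear. So $T_n\in K$, and $T_{n,k}$ is the $[K:\mathbb Q(T_n)]$th power of the minimal polynomial of $T_n$. This gives (a). In (b), $K$ has no subfields other than $\mathbb Q$ and $K$, because $\mathfrak S_{d-1}$ is maximal in $\mathfrak S_d$. ∎

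We use the following known results.

**(H)** Hatada [H]. If $f\in S_k$ is an eigenform and $p$ is odd, then $(a_f(p)-1-p)/8$ is an algebraic integer. By the Hecke recursion, $a_f(p^e)\equiv\sigma_1(p^e)\pmod 8$ for all $e$.

**(BT)** Brun–Titchmarsh [MV]. For $x>Q$, a reduced residue class modulo $Q$ contains at most $2x/(\varphi(Q)\log(x/Q))$ primes $p\le x$.

For the next two statements, put $t_f(p)=a_f(p)/(2p^{(k-1)/2})\in[-1,1]$ and $d\mu=\frac2\pi\sqrt{1-t^2}\,dt$. Let $I,J\subset[-1,1]$ be closed intervals and let $x\ge3$. Level one eigenforms have no CM, and distinct ones are not twists of each other, so the cited theorems apply to them.

**(ST1)** Hoey, Iskander, Jin and Trejos Suárez [HIJT, Theorem 1.1]. For an eigenform $f\in S_k$,
$$\left|\frac{\#\{p\le x:t_f(p)\in I\}}{\pi(x)}-\mu(I)\right|\le58.1\,\frac{\log((k-1)\log x)}{\sqrt{\log x}} .$$

**(ST2)** Thorner [Th, Theorem 2.1(2)]. For distinct eigenforms $f,g\in S_k$, with an absolute implied constant,
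$$\frac{\#\{p\le x:t_f(p)\in I,\ t_g(p)\in J\}}{\pi(x)}=\mu(I)\mu(J)+O\!\left(\frac{\log(k\log x)}{\sqrt{\log x}}\right).$$

## 3. Congruences forced by a scalar Hecke operator

The proof in [CFW] uses the fact that eigenvalues modulo $5$ and $7$ come from twisted Eisenstein series. We place such series inside $S_k$ modulo many primes at once.

Let $\ell\ge5$. Call an integer $j\ge1$ **admissible** for $(k,\ell)$ if $k\ge j(\ell+1)+4$ and, in case $j=1$, also $\ell-1\nmid k-2$.

**Lemma 6.** *Suppose that $T_n$ acts on $S_k\ne0$ as a scalar $\lambda$, which is necessarily an integer. If $\ell\nmid n$ and $j$ is admissible for $(k,\ell)$, then*
$$\lambda\equiv n^j\sigma_{k-1-2j}(n)\pmod\ell .$$

*Proof.* Let $\widetilde M_w\subset\mathbb F_\ell[[q]]$ be the space of reductions of $\ell$-integral level one forms of weight $w$, and let $\theta=q\,d/dq$. By the theory of Serre and Swinnerton-Dyer [SD],
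$$\widetilde M_w\subset\widetilde M_{w+\ell-1},\qquad\theta\widetilde M_w\subset\widetilde M_{w+\ell+1}.$$
The Eisenstein series $G_w=-B_w/(2w)+\sum_{r\ge1}\sigma_{w-1}(r)q^r$ is $\ell$-integral when $w\ge4$ is even and $\ell-1\nmid w$.

Put $w=k-j(\ell+1)$. Then $w\ge4$ and $w\equiv k-2j\pmod{\ell-1}$. If $\ell-1\nmid w$, let $\widetilde F=\theta^jG_w\in\widetilde M_k$. If $\ell-1\mid w$, then $j\ge2$ by admissibility, and we let
$$\widetilde F=\theta^{j-1}G_{\ell+1}\in\widetilde M_{j(\ell+1)}\subset\widetilde M_k.$$
In both cases $\widetilde F$ has constant term zero, and its $r$th coefficient is $r^j\sigma_{k-1-2j}(r)$ for $\ell\nmid r$. In the second case this uses $\sigma_1(r)=r\sigma_{-1}(r)$.

Lift $\widetilde F$ to an $\ell$-integral form of weight $k$, and remove the constant term by subtracting a multiple of a monomial in $E_4$ and $E_6$. This gives a cusp form $F$ reducing to $\widetilde F$. The coefficient of $q$ in $T_nF=\lambda F$ gives $a_F(n)=\lambda a_F(1)$, and $a_F(1)\equiv1\pmod\ell$. ∎

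**Proposition 7.** *Suppose that $T_n$ acts on $S_k\neq0$ as a scalar $\lambda$, and let $\ell\ge5$.*

(a) *If $\ell\le\sqrt{2k}-3$, then $\ell\mid n\big(\sigma_3(n)-n\sigma_1(n)\big)$. If moreover $\lambda=0$, then $\ell\mid n\sigma_1(n)$.*

(b) *If $n=p$ and $4\ell+8\le k$, then $\ell\mid p(p^2-1)$.*

(c) *If $n=p\ne\ell$, $\lambda=0$ and $j$ is admissible, then $(-p)^{k-1-2j}\equiv1\pmod\ell$. In particular $-p$ has odd order modulo $\ell$. If $j+1$ is also admissible, then $p\equiv-1\pmod\ell$.*

*Proof.* We may assume that $\ell\nmid n$.

(a) Choose $j$ with $2\le j\le(\ell+1)/2$ and $2j\equiv k-4\pmod{\ell-1}$. Both $j$ and $j+1$ are admissible, since $(j+1)(\ell+1)+4\le(\ell+3)^2/2\le k$. Lemma 6 gives
$$\lambda\equiv n^j\sigma_3(n)\equiv n^{j+1}\sigma_1(n)\pmod\ell.$$

(b) We have $\lambda\equiv p^j+p^{k-1-j}$ for $j=2,3,4$. Subtracting consecutive congruences gives
$$(p-1)(p^{k-6}-1)\equiv(p-1)(p^{k-8}-1)\equiv0\pmod\ell.$$
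Hence $p^2\equiv1\pmod\ell$.

(c) Lemma 6 gives $p^{k-1-2j}\equiv-1$, and the exponent is odd. Two consecutive odd exponents are coprime, which gives the last assertion. ∎

**Proof of Theorem 2.** Suppose that $n\ge2$ and $T_{n,k}$ is not full. Then $T_n$ is a scalar by Lemma 5. Since $\sigma_1(n)<n^2$, we have
$$0<\sigma_3(n)-n\sigma_1(n)<\zeta(3)n^3.$$
Proposition 7(a) therefore gives
$$\exp\vartheta(\sqrt{2k}-3)<6\zeta(3)n^4<8n^4 .$$
This proves the explicit statement, and (a) follows from $\vartheta(y)\sim y$.

If $n=p$, Proposition 7(b) gives $\exp\vartheta(k/4-2)\le6kp^2$. Here the factor $k$ allows for the prime $\ell=p$. This proves (b). ∎

**Proof of Corollary 4.** The $n$th Poincaré series represents a nonzero multiple of the functional $F\mapsto a_F(n)$ under the Petersson product. It therefore vanishes exactly when $T_n=0$ on $S_k$. In that case Proposition 7(a) gives
$$\exp\vartheta(\sqrt{2k}-3)\le6n\sigma_1(n)\le6n^2(1+\log n).$$
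The result follows from $\vartheta(y)\sim y$. ∎

## 4. A simple eigenvalue in every weight

Theorem 3 is trivial if $d_k=1$, so assume that $k=2h\ge24$. Fix an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_2$, with valuation $v$ normalized by $v(2)=1$. Congruences in this section are taken in the valuation ring.

We study the eigenforms of least $2$-adic slope. That slope was determined by Emerton [E], and related matrix and Newton polygon computations appear in [BC] and [CJ]. We need finer information, particularly when the least slope occurs twice, and derive it directly.

### 4.1. The matrix of $U$

The ring of modular forms on $\Gamma_0(2)$ is $\mathbb C[A,G]$, where
$$A=2E_2(2z)-E_2(z)=1+24q+24q^2+\cdots,$$
$$G=\frac{E_4(z)-E_4(2z)}{240}=q+8q^2+28q^3+\cdots .$$
We have $G=Y^2$, where $Y=\eta(2z)^8/\eta(z)^4=q^{1/2}(1+4q+\cdots)$, and
$$A(z/2)=A+24Y,\qquad G(z/2)=Y(A+8Y).\tag{1}$$
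After replacing $z$ by $2z$, these are identities in $M_2(\Gamma_0(4))$ and $M_4(\Gamma_0(4))$. They follow by comparing coefficients through $q^2$.

Let $V\subset M_k(\Gamma_0(2))$ be the subspace of forms vanishing at $\infty$. It has the basis
$$e_j=8^{j-1}A^{h-2j}G^j,\qquad1\le j\le N=\lfloor h/2\rfloor .$$
Let $U$ be the operator $\sum a_nq^n\mapsto\sum a_{2n}q^n$. With $t=8Y/A$, the identities (1) give
$$e_j(z/2)=\tfrac18A^h\,t^j(1+3t)^{h-2j}(1+t)^j .$$
The form $Ue_j$ is the part of this expression that is even in $t$. Since $A^ht^{2i}=8^{i+1}e_i$, we obtain
$$Ue_j=\sum_{i=1}^N8^ib_{ij}e_i,\qquad b_{ij}=[t^{2i-j}]\,(1+3t)^{h-2j}(1+t)^j\in\mathbb Z .\tag{2}$$
In particular,
$$b_{11}=3h-5,\qquad b_{12}=1,\qquad b_{1j}=0\quad(j\ge3),$$
$$b_{21}=\tfrac92(h-2)(h-3)^2,\qquad b_{22}=\tfrac12(9h^2-69h+134),\qquad b_{31}=\tfrac{81}5\tbinom{h-2}4(3h-13).$$

Write $\det(X-U)=\sum_r(-1)^rc_rX^{N-r}$, and let $D_I$ be the principal minor of $(b_{ij})$ on an index set $I$. Then
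$$c_r=\sum_{|I|=r}8^{\sum_{i\in I}i}\,D_I,\qquad\text{so}\qquad v(c_r)\ge\tfrac32r(r+1).\tag{3}$$
From the entries above,
$$D_{\{1,2\}}=9h^3-90h^2+279h-254.\tag{4}$$

**Lemma 8.** *Let $\nu$ be the least valuation of an eigenvalue of $U$ on $V$. Count eigenvalues with multiplicity.*

(a) *If $h\not\equiv7\pmod8$, then $\nu\in\{3,4,5\}$, and exactly one eigenvalue has valuation $\nu$.*

(b) *If $h\equiv7\pmod8$, then $\nu=6$, and exactly two eigenvalues $\alpha_1,\alpha_2$ have valuation $\nu$. They satisfy $(\alpha_1/\alpha_2)^a\not\equiv1\pmod4$ whenever $\gcd(a,6)=1$.*

*Proof.* (a) By (3), $c_1\equiv8(3h-5)\pmod{64}$, so $v(c_1)\in\{3,4,5\}$. The bound in (3) gives $v(c_r)>r\,v(c_1)$ for all $r\ge2$, except possibly when $r=2$ and $v(c_1)=5$. In that case $h\equiv3\pmod8$, so $8\mid D_{\{1,2\}}$ by (4), and $v(c_2)\ge12>10$. The Newton polygon now gives (a).

(b) Write $h=7+8s$. Then $b_{11}$, $b_{21}$ and $b_{31}$ are divisible by $8$. Hence so are $D_{\{1,3\}}$ and $D_{\{1,2,3\}}$. Also
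$$b_{11}=8(2+3s),\qquad b_{22}=46+228s+288s^2,$$
$$D_{\{1,2\}}=8(47+342s+792s^2+576s^3).$$
Thus (3) gives, modulo $4$,
$$c_1/64\equiv-s,\qquad c_2/64^2\equiv2s+3,\qquad c_r/64^r\equiv0\quad(r\ge3).$$
So the characteristic polynomial of $U/64$ is integral and congruent to $X^{N-2}(X^2+sX+2s+3)$ modulo $4$. By Hensel's lemma it has exactly two unit roots $\beta_1,\beta_2$. They are the roots of a monic quadratic $P\in\mathbb Z_2[X]$ with
$$P\equiv X^2+sX+2s+3\pmod4.$$

If $s$ is odd, then $\beta_1$ and $\beta_2$ reduce to the two primitive cube roots of unity. Since $3\nmid a$, the difference $\beta_1^a-\beta_2^a$ is a unit.

If $s$ is even, write $P=X^2+2bX+c$, where $c\equiv3\pmod4$. Then $(\beta_1-\beta_2)^2=4(b^2-c)$, and $b^2-c\equiv1$ or $2\pmod4$. So $v(\beta_1-\beta_2)\in\{1,3/2\}$. The quotient $(\beta_1^a-\beta_2^a)/(\beta_1-\beta_2)$ is congruent to the unit $a\beta_1^{a-1}$ modulo the maximal ideal.

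In both cases $v(\beta_1^a-\beta_2^a)<2$, as required. ∎

### 4.2. The minimal eigenforms

For an eigenform $f\in S_k$, write
$$X^2-a_f(2)X+2^{k-1}=(X-\alpha_f)(X-\alpha_f'),\qquad v(\alpha_f)\le v(\alpha_f').$$
By Atkin–Lehner theory, the eigenvalues of $U$ on $V$ are the pairs $\alpha_f,\alpha'_f$, the numbers $\pm2^{h-1}$ coming from newforms, and the Eisenstein eigenvalue $2^{k-1}$.

Call $f$ **minimal** if $v(\alpha_f)=\nu$. Since $\nu\le6<h-1$, there is exactly one minimal eigenform in case (a) of Lemma 8, and there are exactly two in case (b). For every $e\ge1$, the formula $a_f(2^e)=\sum_{i=0}^e\alpha_f^{e-i}(\alpha_f')^i$ gives
$$a_f(2^e)/\alpha_f^e\equiv1\pmod 8\quad\text{if $f$ is minimal},\qquad v(a_f(2^e))>e\nu\quad\text{otherwise}.\tag{5}$$

**Lemma 9.** *If $f$ is minimal and $r$ is odd, then $a_f(r)\equiv a_{e_1}(r)\pmod{16}$. If $\nu=6$, the congruence holds modulo $64$.*

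*Proof.* The form $f^*=f(z)-\alpha_f'f(2z)$ has the same odd-index coefficients as $f$, and $Uf^*=\alpha_ff^*$. Write $f^*=\sum y_ie_i$, so that $y_1=1$. By (2),
$$\alpha_fy_i=8^i\sum_jb_{ij}y_j .$$
For $i=1$ this gives $y_2=\alpha_f/8-b_{11}$, which is integral. For $i\ge3$ it gives $v(y_i)\ge3+\min_jv(y_j)$. So the minimum is attained at $j=1$ or $j=2$, and all the $y_i$ are integral.

If $\nu\le5$, the equation for $i=2$ gives $v(y_2)\ge1$. If $\nu=6$, then $8\mid b_{11}$, so $v(y_2)\ge3$. The lemma follows because $e_i\in8^{i-1}\mathbb Z[[q]]$. ∎

**Proof of Theorem 3.** Since $A\equiv1\pmod8$, we have $A^2\equiv1\pmod{16}$. Hence $e_1=A^{h-2}G$ is congruent modulo $16$ either to $G$ or to $AG=(E_6(2z)-E_6(z))/504$. At an odd index $r$, these two forms have coefficients $\sigma_3(r)$ and $\sigma_5(r)$ respectively.

For odd $x$ and $w$ we have $v(x^w-1)=v(x-1)$. It follows that $v(\sigma_w(p^e))=v(\sigma_1(p^e))$ for odd $p$ and $w$.

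Let $p^e\,\|\,m$, so that $v(\sigma_1(p^e))\le3$ by hypothesis. By (H), every eigenform satisfies
$$v(a_f(p^e))\ge v(\sigma_1(p^e)).$$
By Lemma 9 and the preceding remarks, equality holds when $f$ is minimal. Together with (5), this shows that
$$v(a_f(n))\ge a\nu+v(\sigma_1(m)),$$
with equality exactly when $f$ is minimal. If there is only one minimal eigenform, its $T_n$-eigenvalue is therefore simple.

Suppose there are two, $f_1$ and $f_2$. For each $p^e\,\|\,m$, the numbers $a_{f_1}(p^e)$ and $a_{f_2}(p^e)$ have valuation at most $3$ and are congruent modulo $64$. So their ratio is $1$ modulo $8$. By (5) and Lemma 8(b),
$$\frac{a_{f_1}(n)}{a_{f_2}(n)}\equiv\Big(\frac{\alpha_{f_1}}{\alpha_{f_2}}\Big)^a\not\equiv1\pmod4 .$$
Both eigenvalues are therefore simple. Lemma 5(a) gives the remaining assertion. ∎

## 5. Proof of Theorem 1

Throughout this section $x$ is large, $L=\log x$ and $u=\log\log x$. All implied constants are absolute. We treat large weights by Proposition 7 and the remaining weights by effective Sato–Tate.

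**Lemma 10.** *Let $f\ne g$ be eigenforms in $S_k$, and let $\alpha,\beta$ be real numbers, not both zero. For $y\ge3$,*
$$\#\{p\le y:\alpha a_f(p)=\beta a_g(p)\}\ll\frac{y\,(\log(k\log y))^{1/2}}{(\log y)^{5/4}} .$$

*Proof.* Put $\delta=\log(k\log y)/\sqrt{\log y}$. We may assume that $\delta\le1$. The points $(t_f(p),t_g(p))$ in question lie on a line. For any integer $R\ge1$, the part of that line in $[-1,1]^2$ is covered by $R$ rectangles with sides at most $2/R$. By (ST2), the count is $\ll\pi(y)R(R^{-2}+\delta)$. Take $R=\lceil\delta^{-1/2}\rceil$. ∎

### 5.1. Prime indices

If $p\notin\mathcal G$, then by Lemma 5 the operator $T_p$ is a scalar on $S_k$ for some $k\in\mathcal M$.

There are $O(u)$ weights $k<4u+8$. By Lemma 10 with $\alpha=\beta=1$, together they account for $O(xu^{3/2}L^{-5/4})$ primes $p\le x$.

Now suppose that $k\ge4u+8$ and $p>u$. Proposition 7(b) gives $p^2\equiv1\pmod Q$, where
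$$Q=\prod_{5\le\ell\le u}\ell=L^{1+o(1)} .$$
This condition does not depend on $k$. It confines $p$ to at most $2^{\pi(u)}=L^{o(1)}$ classes modulo $Q$. By (BT), these contain at most $xL^{-2+o(1)}$ primes up to $x$. This proves Theorem 1(b).

### 5.2. Vanishing Hecke operators

Let $\mathcal V$ be the set of $n$ such that some $p\in\mathcal Z$ divides $n$ to an odd exact power. The next two lemmas follow the pattern of work on the nonvanishing of $\tau(n)$ by Lehmer, Serre [S], and Rouse and Thorner [RT]. Here all weights must be handled at once.

**Lemma 11.** *We have $n\in\mathcal V$ if and only if $T_n=0$ on $S_k$ for some $k\in\mathcal M$.*

*Proof.* If $T_p=0$, the Hecke recursion gives $T_{p^e}=0$ for all odd $e$. This proves one direction.

Conversely, let $T_n=0$ on $S_k$ with $k\in\mathcal M$. The Hecke operators lie in a field, so $T_{p^e}=0$ for some $p^e\,\|\,n$. By (5), $p\ne2$.

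Take an eigenform $f$, and let $\zeta$ be the ratio of the roots of $X^2-a_f(p)X+p^{k-1}$. The equation $a_f(p^e)=0$ says that $\zeta^{e+1}=1$ and $\zeta\ne1$. Hence
$$\xi=a_f(p)^2/p^{k-1}=2+\zeta+\zeta^{-1}$$
is an algebraic integer with all its conjugates in $[0,4)$. By (H), $p^{k-1}\xi/4$ is an algebraic integer. Since $p$ is odd, so is $\xi/4$. Its norm lies in $[0,1)$, so $\xi=0$.

Thus $\zeta=-1$, and $e$ is odd. Also $a_f(p)=0$, so $T_p$ is a noninvertible element of a field. Hence $T_p=0$. ∎

**Lemma 12.** $\displaystyle\sum_{p\in\mathcal Z}\frac1p<0.009$.

*Proof.* Let $Z(x)$ count the primes of $\mathcal Z$ up to $x$. By Ahlgren's theorem, quoted in §1, $Z(x_0)=0$ for $x_0=4\cdot10^6$. So the sum equals $\int_{x_0}^\infty Z(x)x^{-2}\,dx$. We split the integral at $x_1=\exp(e^{50})$.

*The range $x\le x_1$.* Let $T_p=0$ on $S_k$, with $k\in\mathcal M$. We collect congruence conditions on $p$.

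* The space $S_k$ contains a form $\Delta E_4^iE_6^j\equiv\Delta\pmod{24}$. The classical congruence $\tau(p)\equiv1+p\pmod{24}$ then gives $p\equiv-1\pmod{24}$.
* For $\ell=5$ and $7$, two consecutive values of $j$ are admissible: $1,2$ if $k=24$, and $2,3$ if $k\ge28$. Proposition 7(c) gives $p\equiv-1\pmod{35}$.
* For $\ell=11,13,17$, the value $j=1$ is admissible if $\ell-1\nmid k-2$. Otherwise $j=2$ is admissible, except when $(k,\ell)=(34,17)$. (Recall that $k\neq26$.) So for $k\ne34$, the number $-p$ has odd order modulo each of these primes. This leaves $5$, $3$ and $1$ classes respectively.
* If $k=34$, then $(-p)^{31}\equiv1$ modulo $11$ and $13$, so $p\equiv-1\pmod{143}$. There are $16$ possible classes modulo $17$.

Thus $\mathcal Z$ lies in at most $15+16=31$ reduced classes modulo
$$M=24\cdot5\cdot7\cdot11\cdot13\cdot17=2042040,\qquad\varphi(M)=368640.$$
We have $\log\log(x_0/M)>-0.4$. So (BT) gives
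$$\int_{x_0}^{x_1}\frac{Z(x)}{x^2}\,dx\le\frac{62}{368640}\int_{x_0}^{x_1}\frac{dx}{x\log(x/M)}<\frac{62\cdot50.4}{368640}<0.0085 .$$

*The range $x\ge x_1$, that is, $u\ge50$.* We use the estimates $\vartheta(u)\ge0.74u$ and $\pi(x)\le1.26x/L$ from [RS]. Let $Q$ be as in §5.1. Then $Q\le4^u\le\sqrt x$. Since $\ell-1$ is at least the prime preceding $\ell$, we also have
$$\varphi(Q)\ge e^{\vartheta(u)}/(2u)\ge e^{u/2}.$$

If $k\ge3u+7$, then $j=2,3$ are admissible for every $\ell\mid Q$. So $T_p=0$ forces $p\le u$ or $p\equiv-1\pmod Q$. By (BT), all these weights together contribute at most $5e^{-u/2}x/L$ to $Z(x)$.

There are at most $3u/2$ even weights with $24\le k<3u+7$. For each of them $\log((k-1)L)\le1.2u$. By (ST1) with $I$ shrinking to $\{0\}$, each contributes at most $58.1\cdot1.26\cdot1.2\,ue^{-u/2}x/L$.

Altogether $Z(x)\le140u^2e^{-u/2}x/L$. Therefore
$$\int_{x_1}^\infty\frac{Z(x)}{x^2}\,dx\le140\int_{50}^\infty u^2e^{-u/2}\,du=140\cdot5416\,e^{-25}<0.0001 .$$
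Adding the two ranges proves the lemma. ∎

### 5.3. Nonzero scalars

**Proposition 13.** *The number of $n\le x$ outside $\mathcal G\cup\mathcal V$ is $O(xu^{7/4}L^{-1/20})$.*

*Proof.* Fix a prime $\ell$ with $L^{1/10}\le\ell\le2L^{1/10}$, and put $y=x^{1/u}$. We first discard three sets of integers $n\le x$.

1. Those with no prime factor exceeding $y$. They number $O(xe^{-u/2})=O(xL^{-1/2})$, by the standard bound for smooth numbers [Te, Chapter III.5, Theorem 1].
2. Those divisible by the square of a prime exceeding $y$. They number $O(x/y)$.
3. Those with $\ell\mid n\sigma_1(n)$. Such an $n$ is divisible by $\ell$, or by a prime congruent to $-1$ modulo $\ell$, or by a prime power $r^e>\ell/2$ with $e\ge2$. By (BT) and partial summation, they number $O(x/\ell+xu/\ell+x\ell^{-1/2})=O(xL^{-1/20})$.

Each remaining $n$ can be written as $n=mp$, with $p>y$, $p\nmid m$ and $\ell\nmid m\sigma_1(m)$. Suppose that $n\notin\mathcal G\cup\mathcal V$. By Lemmas 5 and 11, $T_n$ is a nonzero scalar on $S_k$ for some $k\in\mathcal M$.

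*Case 1: $k\ge(\ell+3)^2/2$.* By Proposition 7(a),
$$\sigma_3(m)(p^3+1)-m\sigma_1(m)(p^2+p)\equiv0\pmod\ell .$$
For fixed $m$, the left side is a nonzero polynomial in $p$ over $\mathbb F_\ell$. It has degree at most $3$ and does not depend on $k$. By (BT), the number of $n$ arising from all such weights is
$$\ll\sum_{m\le x/y}\frac{x}{m\,\ell\log y}\ll\frac{xu}{\ell}.$$

*Case 2: $k<(\ell+3)^2/2$.* There are $O(L^{1/5})$ such weights. For each, fix two distinct eigenforms $f,g\in S_k$. Then
$$a_f(m)a_f(p)=a_g(m)a_g(p)\neq0 .$$
For each $m$ with $a_f(m)\ne0$, apply Lemma 10 to the primes $p\le x/m$. The number of $n$ arising from this weight is
$$\ll\sum_{m\le x/y}\frac{x\,u^{1/2}}{m(\log y)^{5/4}}\ll xu^{7/4}L^{-1/4}.$$
Summing over the weights gives $O(xu^{7/4}L^{-1/20})$. ∎

**Proof of Theorem 1(a).** By Lemma 11, $\mathcal G$ and $\mathcal V$ are disjoint. By Proposition 13, $\mathcal G$ differs from the complement of $\mathcal V$ by a set of density zero.

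The integers in which a given prime $p$ occurs to an even power have density $p/(p+1)$. These conditions are independent for any finite set of primes. The integers divisible by some $p\in\mathcal Z$ with $p>z$ have upper density at most $\sum_{p\in\mathcal Z,\,p>z}1/p$. By Lemma 12, this tends to $0$ as $z\to\infty$. So $\mathcal G$ has density
$$\prod_{p\in\mathcal Z}\frac p{p+1}\ \ge\ 1-\sum_{p\in\mathcal Z}\frac1p\ >\ 0.99 .\qquad∎$$
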